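\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lm}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ii}{\sqrt{-1}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the existence of two non-contractible closed geodesics
on every bumpy Finsler compact space form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Let $M=S^n/\Gamma$, $n\ge 2$, be a compact space form and let $h\ne1$ be an
element of $\pi_1(M)$. We give a short proof of the theorem of Liu, Long and Xiao
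that every bumpy Finsler metric on $M$ has two distinct closed geodesics of the
class $[h]$. The proof uses no resonance identity and no symplectic normal forms,
and it replaces the theory of effective difference numbers by the integral of one
step function. A single argument covers all $n$, all $\Gamma$, and both reversible
and irreversible metrics. About the topology of the loop space it uses only that
the equivariant Betti numbers are eventually periodic.}
\end{abstract}

\section{Introduction}

Let a finite group $\Gamma$ act freely by isometries on the round sphere $S^n$,
$n\ge2$. The subject of this paper is the existence of a second closed geodesic
in a prescribed nontrivial free homotopy class of the compact space form
$S^n/\Gamma$, equipped with a Finsler metric.

For a closed connected Finsler manifold $(M,F)$, let $\Lm M$ be the space of
$H^1$-loops $S^1=\R/\Z\to M$, on which $S^1$ acts by shifting the parameter.
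Closed geodesics are the non-constant critical points of the energy
\[
E(c)=\frac12\int_0^1F(c,\dot c)^2\,dt .
\]
We write $c^m(t)=c(mt)$, and call $c$ {\it prime} if it is not of the form $\ga^m$
with $m\ge2$. Two closed geodesics are {\it distinct} unless they are, up to shifts
of the parameter, iterates $\ga^l$ and $\ga^m$ of one prime closed geodesic $\ga$.
Here $l,m$ are positive if $F$ is irreversible, and may have either sign if $F$ is
reversible. The Morse index and the linearized Poincar\'e map of $c$ are denoted by
$i(c)$ and $P_c$. The metric is {\it bumpy} if no closed geodesic $c$, prime or not,
has $1$ as an eigenvalue of $P_c$. For $h\in\pi_1(M)$, the loops of the free
homotopy class $[h]$ form a component $\Lm_hM$ of $\Lm M$, and we put
\[
\bar\beta_q=\dim H_q^{S^1}(\Lm_hM;\Q).
\]

Katok's examples \cite{Kat} of 1973 show that a bumpy Finsler sphere may have only
finitely many distinct closed geodesics. Bangert and Long \cite{BL} found two on
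every Finsler $S^2$. For bumpy metrics, two closed geodesics were obtained on $S^n$
by Duan and Long \cite{DL} and by Rademacher \cite{Rad10}, and on all compact simply
connected manifolds by Duan, Long and Wang \cite{DLW}. There are related results for
Reeb flows \cite{AGKM,AM}. They concern sets of homotopy classes which are closed
under iteration, and so do not place two orbits in one nontrivial class.

The non-contractible loops of $\R P^{2n+1}$ were studied by Xiao and Long \cite{XL}
in 2015. For bumpy metrics, two non-contractible closed geodesics were then found on
$\R P^3$ by Duan, Long and Xiao \cite{DLX}, on $\R P^2$ by Taimanov \cite{Tai}, and
on every $\R P^n$ by Liu and Xiao \cite{LX}. Taimanov also computed the numbers
$\bar\beta_q$ for space forms. In 2017, Liu, Long and Xiao \cite{LLX} proved the
theorem for each nontrivial class of $S^n/\Gamma$. The proofs in \cite{LX,LLX}
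first determine the mean index of a hypothetical single closed geodesic by a
resonance identity, and then analyse the resulting system of irrational numbers
through its {\it effective difference number}. The recent extension by Duan, Liu and
Wang \cite{DLiW} to manifolds with fundamental group $\Z_2$ follows the same route.

We show that both steps can be avoided, by proving the following criterion directly.

\begin{theorem}\label{criterion}
Let $M$ be a closed connected manifold and let $h\in\pi_1(M)$ have finite order
$p\ge2$. Suppose that there is an integer $T\ge1$ such that
$\bar\beta_{q+T}=\bar\beta_q<\infty$ for all large $q$. Then, for every bumpy Finsler
metric on $M$, the class $[h]$ contains at least two distinct closed geodesics.
\end{theorem}

Space forms satisfy the hypothesis with $T=2(n-1)$. This gives the main theorem of
\cite{LLX} (Theorems 1.2 and 1.3 there).

\begin{theorem}\label{main}
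Let $M=S^n/\Gamma$ with $n\ge2$, and let $h\in\pi_1(M)$ be nontrivial. For every bumpy
Finsler metric on $M$, the class $[h]$ contains at least two distinct
non-contractible closed geodesics.
\end{theorem}

\begin{remark}
(i) The form of the final contradiction is taken from \cite{LX} and Section 4 of
\cite{LLX}. Kronecker's theorem, applied on the two sides of a rational point, yields
two blocks of consecutive iterates whose indices agree up to a translation except at
the centre, and this violates the periodicity of the Betti numbers. The difficulty is
to find a suitable rational point. What is new here is the way of finding it
(Lemma \ref{jump}): along a rational line, the step function which gives the indices
takes the value $0$ and has positive average, so it jumps. Only the sign of the mean
index enters.

(ii) As a result we do not need, and do not reprove, the resonance identity
(Theorem 1.1 of \cite{LLX}) or the variants of the results of Bangert and Klingenberg
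\cite{BK} on which it rests. We also do without the precise index iteration formulae
and the theorem on effective difference numbers (Theorem 3.2 and Section 5 of
\cite{LLX}). There is no division into cases by the rank of the system of irrational
numbers, the parity of $n$, the parity of the indices or the reversibility of $F$.
The results we quote are classical: equivariant Morse theory for the energy, Bott's
iteration formula and Kronecker's theorem.

(iii) In \cite{LW}, Theorem \ref{main} is quoted for abelian $\Gamma$. That hypothesis
ensures that $h^m$ is conjugate to $h$ only when $m\equiv1\pmod p$, which fails for
instance in the quaternion group. We use only that the set of such $m$ is periodic,
so $\Gamma$ is arbitrary.

(iv) Theorem \ref{criterion} also applies to Cases 2 and 3 in Section 1.2 of
\cite{DLiW}, since the Betti numbers found there are eventually periodic.
\end{remark}

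Section 2 recalls the Morse theory that we need. Section 3 constructs the two blocks
of iterates, and Section 4 proves the theorems. The periodicity of $\bar\beta_q$ for
space forms is known from \cite{Tai}; to keep the paper self-contained, we derive it
from the round metric in the appendix, Section 5.

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The integer part of $t\in\R$ is
$[t]$, and $\{t\}=t-[t]$. All homology has rational coefficients.

\section{Morse theory of non-contractible closed geodesics}

Let $(M,F)$ be a closed connected Finsler manifold and $h\ne1$. The energy satisfies
the Palais--Smale condition \cite{Mer}, and its minimum on $\Lm_hM$ is attained at a
closed geodesic, which has index $0$. All isotropy groups in $\Lm_hM$ are finite, so
for the invariant sets used below the rational equivariant homology is the homology
of the quotient by $S^1$.

Suppose that the critical values of $E$ on $\Lm_hM$ form a sequence
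$\kappa_1<\kappa_2<\cdots$ tending to infinity. Let $\Lm^0=\emptyset$ and
$\Lm^j=\{c\in\Lm_hM\mid E(c)\le(\kappa_j+\kappa_{j+1})/2\}$. We call
$H^{S^1}_*(\Lm^j,\Lm^{j-1})$ the {\it contribution} of the level $\kappa_j$. If all
contributions vanish in odd degrees, then by induction the connecting maps of the
pairs $(\Lm^j,\Lm^{j-1})$ are zero, and passing to the limit gives
\begin{equation}\label{lacunary}
\bar\beta_q=\sum_{j\ge1}\dim H_q^{S^1}(\Lm^j,\Lm^{j-1}),\qquad q\in\N_0 .
\end{equation}
For a bumpy metric the contributions are given by the following standard fact.

\begin{lemma}[cf.\ Satz 6.11 of \cite{Rad92} and Section 3 of \cite{BL}]\label{local}
If $F$ is bumpy, the contribution of a level is a direct sum over its critical orbits.
For $\ga$ prime and $m\in\N$, the summand of $S^1\cdot\ga^m$ is one copy of $\Q$ in
degree $i(\ga^m)$ if $i(\ga^m)-i(\ga)$ is even, and is zero otherwise.
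\end{lemma}

The next lemma is all that we use about space forms. It is proved in Section 5.

\begin{lemma}[cf.\ Theorem 3 of \cite{Tai}]\label{periodic}
For $M=S^n/\Gamma$, $n\ge2$ and $h\ne1$, the numbers $\bar\beta_q$ are finite, and
$\bar\beta_{q+2(n-1)}=\bar\beta_q$ for all large $q$.
\end{lemma}

\section{Preliminaries for the proof of Theorem \ref{criterion}}

\subsection{Bott's index iteration formula}

The following formula holds for orientable and non-orientable closed geodesics alike.

\begin{lemma}[Bott \cite{Bott}; for Finsler metrics cf.\ \cite{Rad89,Rad92}]\label{bott}
For every closed geodesic $\ga$ there is a function $I$ from the unit circle of $\C$
to $\N_0$ which is locally constant outside the spectrum of $P_\ga$ and satisfies
\[
I(\bar z)=I(z),\qquad i(\ga^m)=\sum_{z^m=1}I(z)\quad\text{for all } m\in\N .
\]
\end{lemma}

In particular $i(\ga^m)\ge i(\ga)=I(1)$. Pairing $z$ with $\bar z$ shows that the
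parity of $i(\ga^m)$ depends only on the parity of $m$.

In the rest of this section, $\ga$ is a closed geodesic of a bumpy metric and $a\in\N$
is fixed, and we assume that
\begin{equation}\label{standing}
i(\ga^a)=0\qquad\text{and}\qquad i(\ga^m)>0\ \text{ for some } m\in\N .
\end{equation}

\begin{lemma}\label{formula}
There are $k\in\N$, a vector $\theta\in\R^k$ with irrational coordinates and a vector
$s\in\Z^k$ such that
\begin{equation}\label{signs}
s_1+\dots+s_k=0,\qquad \alpha:=s\cdot\theta>0,
\end{equation}
and, for all $m\in\N$,
\begin{equation}\label{Phi}
i(\ga^m)=\Phi(m\theta),\qquad\text{where}\quad \Phi(x)=\sum_{j=1}^ks_j[x_j]
\quad\text{for } x\in\R^k .
\end{equation}
\end{lemma}

\begin{proof}
Since the metric is bumpy, no root of unity is an eigenvalue of $P_\ga$. Hence the
step function $J(t)=I(e^{2\pi\ii t})$ on $[0,1]$ is constant near each rational point,
and its points of discontinuity $\theta_1,\dots,\theta_k$ are irrational. By
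\eqref{standing}, $J$ vanishes near $0$ and $1$ and is positive on some interval. Put
$s_j=J(\theta_j-0)-J(\theta_j+0)$. Away from the points $\theta_j$ we have
$J(t)=\sum_{\theta_j>t}s_j$. Evaluation at $t=0$ gives $\sum s_j=0$, integration gives
$s\cdot\theta=\int_0^1J\,dt>0$, and summation over $t=1/m,2/m,\dots,1$ gives
\eqref{Phi}.
\end{proof}

The number $\alpha$ is the mean index of $\ga$. With $S=\sum|s_j|$, formula
\eqref{Phi} yields
\begin{equation}\label{growth}
|i(\ga^m)-m\alpha|\le S,\qquad m\in\N .
\end{equation}
Note also that $\Phi(x+u)=\Phi(x)+s\cdot u$ for $u\in\Z^k$, and that $\Phi$ is constant
near each point which has no integer coordinate.

\subsection{The system of irrational numbers}

Choose a basis $1,\eta_1,\dots,\eta_r$ of the $\Q$-span of $1,\theta_1,\dots,\theta_k$.
After dividing the $\eta_l$ by a suitable integer, we can write
\[
\theta=\rho+\eta_1e_1+\dots+\eta_re_r\qquad\text{with }\rho\in\Q^k,\quad
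e_1,\dots,e_r\in\Z^k .
\]
The affine subspace
\[
V=a\rho+\R e_1+\dots+\R e_r
\]
contains $a\theta$, and $V\cap\Q^k$ is dense in $V$. As $\theta_j$ is irrational, for
each $j$ some $e_l$ has a non-zero $j$-th coordinate. So for a large integer $b$ the
vector $v=be_1+b^2e_2+\dots+b^re_r\in\Z^k$, which is parallel to $V$, has no zero
coordinate. We fix such a $v$.

\begin{lemma}\label{dense}
Let $N\in\N$, and let $U\subset\R^k$ be a neighbourhood of a point $x\in V$. Then
$m\theta\in U+N\Z^k$ for infinitely many positive integers $m\equiv a\pmod N$.
\end{lemma}

\begin{proof}
Write $x=a\theta+N\sum t_le_l$, and choose $d\in\N$ with $d\rho\in\Z^k$. For
$m=a+Nd\nu$ with $\nu\in\N$,
\[
m\theta-x=N\nu d\rho+N\sum_{l=1}^r(\nu d\eta_l-t_l)e_l .
\]
Since $1,d\eta_1,\dots,d\eta_r$ are linearly independent over $\Q$, Kronecker's theorem
(Theorem 7.10 of \cite{Apo}) says that the points $\nu(d\eta_1,\dots,d\eta_r)$ are dense
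in $\R^r/\Z^r$. So for infinitely many $\nu$ all the numbers $\nu d\eta_l-t_l$ are as
close to integers as we wish.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{jump}
There is a point $z\in V\cap\Q^k$ such that
$\Phi(z-\varepsilon v)\ne\Phi(z+\varepsilon v)$ for all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Near $a\theta$ the function $\Phi$ is equal to $i(\ga^a)=0$, while
$s\cdot a\theta=a\alpha>0$. Choose $\xi\in V\cap\Q^k$ so close to $a\theta$ that $\Phi$
vanishes near $\xi$ and $s\cdot\xi>0$. Let $\phi(t)=\Phi(\xi+tv)$. Each $v_j$ is a
non-zero integer, so $\{\xi_j+tv_j\}$ has mean value $1/2$ on $[-1,1]$. By
\eqref{signs},
\[
\frac12\int_{-1}^1\phi(t)\,dt=\sum_{j=1}^ks_j\Big(\xi_j-\frac12\Big)=s\cdot\xi>0 .
\]
The values of $t$ at which some $\xi_j+tv_j$ is an integer are rational. They cut
$(-1,1)$ into finitely many open intervals, on each of which $\phi$ is constant. The
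constant is $0$ on the interval containing $t=0$, and it is positive on some other
interval. Hence there are two adjacent intervals with different constants. If $t_0$ is
their common end point, take $z=\xi+t_0v$.
\end{proof}

\subsection{Two blocks of iterates}

\begin{proposition}\label{blocks}
Assume \eqref{standing} and let $N,K\in\N$. There are integers
$m\equiv m'\equiv a\pmod N$, both arbitrarily large, and $D\in N\Z$ such that
\begin{align}
i(\ga^{m'+L})&=i(\ga^{m+L})+D\qquad\text{for }1\le|L|\le K,\label{same}\\
i(\ga^{m'})&\ne i(\ga^{m})+D.\label{different}
\end{align}
\end{proposition}

\begin{proof}
Let $z$ be the rational point of Lemma \ref{jump}. For an integer $L\ne0$, all
coordinates of $z+L\theta$ are irrational. So on some open ball $U$ about $z$, each of
the functions $x\mapsto\Phi(x+L\theta)$ with $1\le|L|\le K$ is constant. For small
$\varepsilon>0$ the two points $z\pm\varepsilon v$ lie in $U\cap V$ and have no integer
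coordinate. Thus $\Phi$ is constant near each of them, with different values. Applying
Lemma \ref{dense} at these two points, we find arbitrarily large $m,m'>K$, congruent to
$a$ modulo $N$, with
\[
m\theta=y+Nu,\qquad m'\theta=y'+Nu',\qquad u,u'\in\Z^k,\quad y,y'\in U,\quad
\Phi(y)\ne\Phi(y').
\]
Put $D=Ns\cdot(u'-u)$. By \eqref{Phi}, for $|L|\le K$,
\[
i(\ga^{m'+L})-i(\ga^{m+L})-D=\Phi(y'+L\theta)-\Phi(y+L\theta).
\]
The right-hand side is zero for $L\neq0$ and non-zero for $L=0$.
\end{proof}

\section{Proof of Theorems \ref{criterion} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $c$ minimize $E$ on $\Lm_hM$, and write $c=\ga^a$ with $\ga$ prime and $a\in\N$.
Then $i(\ga^a)=0$, and so $i(\ga)=0$. Suppose that no closed geodesic of the class $[h]$
is distinct from $c$. Then every critical orbit in $\Lm_hM$ has the form
$S^1\cdot\ga^m$ or, if $F$ is reversible, $S^1\cdot\ga^{-m}$, with $m\in\N$. For
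reversible $F$ these two orbits have the same energy and index. They are different,
because $\ga(\tau-t)\equiv\ga(t)$ would give $\dot\ga(\tau/2)=0$.

If $i(\ga^m)$ is even, let $w(m)\in\{0,1,2\}$ be the number of critical orbits in
$\Lm_hM$ of energy $E(\ga^m)$. If $i(\ga^m)$ is odd, let $w(m)=0$. Since $\ga^{ap}$ is
contractible, the free homotopy classes of $\ga^{m}$ and $\ga^{-m}$ depend only on $m$
modulo $ap$. The parity of $i(\ga^m)$ depends only on $m$ modulo $2$. Hence
\begin{equation}\label{weights}
w(m+2ap)=w(m)\quad\text{for all } m\in\N,\qquad w(a)\ge1 .
\end{equation}
By Lemma \ref{local} all contributions lie in even degrees, so \eqref{lacunary} gives
\begin{equation}\label{count}
\bar\beta_q=\sum_{m\in\N,\ i(\ga^m)=q}w(m),\qquad q\in\N_0 .
\end{equation}
As $\Lm_hM$ is connected, $\bar\beta_0=1$. By \eqref{weights} and \eqref{count}, the
iterates of $\ga$ cannot all have index $0$. Thus \eqref{standing} holds.

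Apply Proposition \ref{blocks} with $N=2apT$ and $K\ge4S/\alpha$, and put
$q=i(\ga^m)$. From \eqref{growth} and the case $L=1$ of \eqref{same} we get
$|D-(m'-m)\alpha|\le2S$. Therefore
\begin{equation}\label{centres}
|q-m\alpha|\le S,\qquad |q+D-m'\alpha|\le3S .
\end{equation}
In particular $q$ and $q+D$ are large when $m$ and $m'$ are. Since $T$ divides $D$, we
may assume that $\bar\beta_q=\bar\beta_{q+D}<\infty$.

By \eqref{growth} and \eqref{centres}, every positive iterate of index $q$ is of the form
$\ga^{m+L}$ with $|L|\le K$, and every positive iterate of index $q+D$ is of the form
$\ga^{m'+L}$ with $|L|\le K$. We compare the two sums \eqref{count} term by term, noting
that $w(m+L)=w(m'+L)$ by \eqref{weights}. For $1\le|L|\le K$, \eqref{same} shows that
$\ga^{m+L}$ has index $q$ exactly when $\ga^{m'+L}$ has index $q+D$. For $L=0$, the
iterate $\ga^m$ has index $q$, whereas by \eqref{different} $\ga^{m'}$ does not have
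index $q+D$. Hence
\[
\bar\beta_q-\bar\beta_{q+D}=w(m)=w(a)\ge1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\pi_1(M)\cong\Gamma$ is finite, so $h$ has finite order. By Lemma
\ref{periodic}, Theorem \ref{criterion} applies with $T=2(n-1)$.
\end{proof}

\section{Appendix}

We prove Lemma \ref{periodic} by Morse--Bott theory for the round metric, the method
used for symmetric spaces by Ziller \cite{Zil} and Hingston \cite{Hin}. Recall from
\cite{Hin} that if the critical set at some level is a non-degenerate critical manifold
$B$ of index $\lambda$ with orientable negative bundle, then the contribution of that
level is $H^{S^1}_{*-\lambda}(B)$.

\begin{proof}[Proof of Lemma \ref{periodic}]
Regard $h$ as an element of $\Gamma\subset O(n+1)$, with centralizer $G\subset\Gamma$.
Lifting loops identifies $\Lm_hM$ with the quotient, by the free action of $G$, of the
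space of curves $x:\R\to S^n$ which are locally $H^1$ and satisfy $x(t+1)=hx(t)$. For
$\ell\in\R$ let $W_\ell=\ker(h-e^{\ii\ell})\subset\C^{n+1}$. Since $h$ has no fixed point
on $S^n$, we have $W_0=0$.

{\it The critical manifolds.} The set $B_\ell\subset\Lm_hM$ of closed geodesics of length
$\ell>0$ of the round metric lifts to the set of great circles
\[
x(t)=\mathrm{Re}\,(e^{\ii\ell t}\zeta),\qquad
\zeta\in W_\ell,\quad|\zeta|^2=2,\quad\textstyle\sum_j\zeta_j^2=0 .
\]
So $B_\ell/S^1=X_\ell/G$, where $X_\ell$ is the zero set of $\sum\zeta_j^2$ in the
projective space of $W_\ell$. This quadratic form is $h$-invariant, so it vanishes on
$W_\ell$ unless $e^{\ii\ell}=-1$. If $-1$ is an eigenvalue of $h$, then $h^2$ has a fixed
point, whence $h^2=\mathrm{id}$ and $h=-\mathrm{id}$. A non-empty $X_\ell$ is therefore a
complex projective space or the smooth quadric in $\C P^n$. It is connected and has no
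homology in odd degrees. Consequently $H_*^{S^1}(B_\ell)=H_*(X_\ell)^G$ is finite
dimensional, lies in even degrees, and depends only on $\ell$ modulo $2\pi$.

{\it The indices.} Let $\Pi\subset\R^{n+1}$ be the plane of $x$, which is $h$-invariant,
and put $W'_\omega=W_\omega\cap(\Pi^\perp\otimes\C)$. A variation field along $x$ has the
form $f\dot x+Y$, where $f$ is $1$-periodic and $Y:\R\to\Pi^\perp$ satisfies
$Y(t+1)=hY(t)$. As $W_0=0$, the Fourier series of the periodic function $Y$ is
\[
Y(t)=\mathrm{Re}\sum_{\omega>0}e^{\ii\omega t}Y_\omega,\qquad Y_\omega\in W'_\omega .
\]
The second variation of the energy is
\[
\int_0^1\big(\ell^2\dot f^2+|\dot Y|^2-\ell^2|Y|^2\big)\,dt
=\ell^2\int_0^1\dot f^2\,dt+\frac12\sum_{\omega>0}(\omega^2-\ell^2)|Y_\omega|^2 .
\]
Its kernel $\R\dot x\oplus W'_\ell$ is the tangent space of $B_\ell$, so $B_\ell$ is
non-degenerate. Its negative space is $\bigoplus_{0<\omega<\ell}W'_\omega$. These spaces
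form a complex vector bundle, on which $G$ acts complex linearly. Hence the negative
bundle of $B_\ell$ is orientable and the index $\lambda(\ell)$ is even. When $\ell$ is
replaced by $\ell+2\pi$, the negative space gains one copy of every eigenspace of $h$ in
$\Pi^\perp\otimes\C\cong\C^{n-1}$. Thus $\lambda(\ell+2\pi)=\lambda(\ell)+2(n-1)$.

All contributions lie in even degrees, so \eqref{lacunary} gives
\[
\sum_{q\ge0}\bar\beta_qt^q=\frac{1}{1-t^{2(n-1)}}
\sum_{\substack{0<\ell<2\pi\\ B_\ell\ne\emptyset}}\ \sum_{q\ge0}
\dim H_q^{S^1}(B_\ell)\;t^{\lambda(\ell)+q}.
\]
The double sum is a polynomial, and the lemma follows.
\end{proof}

\end{document}
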